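\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\noindent
{\Large\bf A multi-point Giambelli formula and rational solutions of the CKP and
Kaup--Kupershmidt equations}
\vskip 6mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kac and van de Leur expressed the polynomial tau-functions of the CKP hierarchy and of
its $n$-reductions as Giambelli determinants whose constants obey constraints. We extend
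this to all tau-functions that are polynomial in the first time, and to reductions with
an arbitrary constant background. Our parameters are free, and each tau-function occurs
exactly once. We then prove that the hierarchy need not be assumed: every solution of a
\emph{single} equation with operators of coprime orders, which is rational in $x$ and
bounded at infinity, comes from one of these determinants. As a consequence we list all
solutions of the Kaup--Kupershmidt equation that are rational in $x$, with no condition
on their poles or their growth.
\end{abstract}

\section{Introduction}

The CKP hierarchy of Date, Jimbo, Kashiwara and Miwa \cite{DJKM6} consists of the flows
\[
\frac{\partial L}{\partial t_j}=[(L^j)_+,L],\qquad j=1,3,5,\ldots,
\]
on skew-adjoint pseudodifferential operators $L=\partial+\sum_{j>0}u_j\partial^{-j}$.
Here $\partial=\partial/\partial x$ and $x=t_1$. Its tau-functions are the KP
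tau-functions fixed by $\iota(t)=(t_1,-t_2,t_3,-t_4,\ldots)$. The $n$-reduction requires
$L^n$ to be a differential operator. For $n=3$ one has
$L^3=\partial^3+u\partial+\frac12u_x$, and the flow in $y=t_5$ is the
Kaup--Kupershmidt equation
\begin{equation}\label{KK}
u_y=-\tfrac1{18}\left(10u^2u_x+25u_xu_{xx}+10uu_{xxx}+2u_{xxxxx}\right).
\end{equation}

Put $\xi(t,z)=\sum_{j\ge1}t_jz^j$ and $e^{\xi(t,z)}=\sum_j s_j(t)z^j$. Kac and van de
Leur \cite[Sections 5 and 6]{KL} proved that each polynomial tau-function of the CKP
hierarchy, or of an $n$-reduction, is a multiple of
\begin{equation}\label{KLformula}
\det\left(\chi_{(a_i|a_j)}(t+c_i;t+\iota c_j)\right)_{1\le i,j\le k},
\end{equation}
where
\[
\chi_{(a|b)}(t;t')=(-1)^b\sum_{r=0}^b s_{a+r+1}(t)s_{b-r}(-t')
\]
and the constant vectors $c_i$ satisfy certain polynomial constraints. Many choices of
the constants give the same function, and in the reduced case the constraints are
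necessary but not sufficient (see Section \ref{S8}). For $n=3$ the formula produces two
series of rational solutions of \eqref{KK}. It leaves open whether there are others.

We strengthen this theorem in three respects.

First, we only ask $\tau$ to be polynomial in $t_1$, and we allow reductions in which
$p(L)$ is differential for an even or odd polynomial $p$. Theorem \ref{Tdet} in Section
\ref{S3} gives these tau-functions by a determinant in which a partition $\lambda^\alpha$
is attached to each $\alpha\in\C$. Formula \eqref{KLformula} is the case where only
$\lambda^0$ is non-empty.

Second, Theorem \ref{Tfree} in Section \ref{S4} makes the description a bijection. The
parameters are arbitrary complex numbers placed in an explicit set of boxes of the
$\lambda^\alpha$.

Third, and this is the main result, one equation suffices. Let $n$ and $m$ be coprime.
Theorems \ref{TZS} and \ref{TLax} in Section \ref{S6} state that the same determinants
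give all solutions, rational in $x$ and bounded at $x=\infty$, of the zero curvature
equation for two skew-adjoint operators of orders $n$ and $m$, and of the Lax equation
\begin{equation}\label{Lax}
\frac{\partial\cL}{\partial y}=[(\cL^{m/n})_+,\cL],\qquad
\cL=\partial^n+\cdots,\quad \cL^*=(-1)^n\cL,\quad m\ \text{odd}.
\end{equation}
For \eqref{Lax} with $m\ge n+2$, boundedness is automatic. No genericity of the poles is
assumed. The key step is Lemma \ref{Lnolog} in Section \ref{S5}: a second operator of
coprime order excludes logarithms from the solutions of the linear problem for the first.
In Section \ref{S7} we deduce that the non-constant solutions of \eqref{KK} that are
rational in $x$ form exactly three series.

The model for these results is the description of the rational KdV solutions by Airault,
McKean and Moser \cite{AMM} and Adler and Moser \cite{AM}. Decaying rational KP solutions
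were described by Krichever \cite{Kr}, Shiota \cite{Sh} and Wilson \cite{W1,W2}; they are
parametrized by Wilson's adelic Grassmannian. A Lagrangian locus of that Grassmannian was
used by Casper and Yakimov \cite{CY} to classify self-adjoint bispectral functions, and
Gram determinants for CKP are well known, see e.g.\ \cite{Lo}. Theorem \ref{Tdet} is a CKP
version of this circle of results, which we prove in the form needed here. The cells of
the $n$-reduced KP hierarchy are treated in \cite{KL2}. Work after \cite{KL} includes the
polynomial tau-functions of the reduced BKP hierarchy \cite{KL3} and the tau-functions of
the constrained CKP hierarchy \cite{CCW}.

The closest results that we know for finitely many equations are the following. Iliev
\cite[Section 8]{Il} characterizes the decaying rational Gelfand--Dickey solutions,
assuming the flows in both $t_2$ and $t_3$. The flow in $t_2$ does not preserve the CKP
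condition. Weikard \cite{We} treats stationary Gelfand--Dickey equations, and Liu, Wei and
Yang \cite{LWY} treat lump solutions of the Boussinesq equation. Krichever and Zabrodin
\cite{KZ} find the motion of generic poles for CKP, and Demina and Kudryashov \cite{DK}
study special polynomials giving rational solutions of \eqref{KK}. To our knowledge,
Theorems \ref{Tfree}, \ref{TZS} and \ref{TLax}, and the completeness of the list in
Corollary \ref{CKK}, are new.

\section{The CKP hierarchy}\label{S2}

We collect the standard facts that will be used, see \cite{DJKM6,DJKM,KL}. Write
$[z]=(z,z^2/2,z^3/3,\ldots)$. A \emph{CKP tau-function} is a non-zero formal power series
$\tau(t)$ such that $\tau(\iota t)=\tau(t)$ and such that the wave function
\[
w(t,z)=\frac{\tau(t-[z^{-1}])}{\tau(t)}\,e^{\xi(t,z)}=P(t)e^{\xi(t,z)},\qquad
P(t)=1+\sum_{j\ge1}w_j(t)\partial^{-j},
\]
satisfies
\begin{equation}\label{bil}
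\Res_z w(t,z)w(t',-z)=0 .
\end{equation}
Here $\Res_z$ is the coefficient of $z^{-1}$. Such a $\tau$ is a KP tau-function, and
with $L=P\partial P^{-1}$ one has
\begin{equation}\label{Sato}
\frac{\partial P}{\partial t_j}=-(L^j)_-P\quad(j\ge1),\qquad P(t)^{-1}=P(\iota t)^*.
\end{equation}
The operator $P(t)$ determines $\tau$ up to a constant factor. By \eqref{Sato} it is in
turn determined by its \emph{initial value} $P(x,0,0,\ldots)$. We also need the following
fact. If $P=1+\sum w_j\partial^{-j}$ has coefficients in $\C[[x]]$ and $PP^*=1$, then
$\psi=Pe^{xz}$ satisfies
\begin{equation}\label{bil0}
\Res_z\psi(x,z)\psi(x',-z)=0 .
\end{equation}

We say that $\tau$ is of \emph{rational type} if it is a polynomial in $t_1$, over
$\C[[t_2,t_3,\ldots]]$, with constant leading coefficient.

\begin{remark}\rm
The condition on the leading coefficient $g$ is only a normalization. Letting
$x\to\infty$ in \eqref{Sato} shows that $g(t-[z^{-1}])/g(t)$ does not depend on $t$.
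Hence $g$ is a constant times the exponential of a linear form in the times. Only odd
times occur in it, so $\tau/g$ is a CKP tau-function with the same $L$. In particular,
all polynomial CKP tau-functions are of rational type.
\end{remark}

Let $p$ be a polynomial with $p(-z)=\pm p(z)$. We call $\tau$ \emph{$p$-reduced} if
$p(L)$ is a differential operator. For $p=z^n$ this is the $n$-reduction, and for $p=0$
it is no condition.

\section{The multi-point Giambelli formula}\label{S3}

For $\alpha\in\C$ let $\cK_\alpha=\C((z-\alpha))$ and $\cO_\alpha=\C[[z-\alpha]]$. Define
a skew-symmetric pairing by
\[
\omega(f,g)=\Res_{z=\alpha}f(z)g(-z),\qquad f\in\cK_\alpha,\ g\in\cK_{-\alpha}.
\]
A \emph{Lagrangian family} $V$ consists of subspaces $V_\alpha\subset\cK_\alpha$, equal
to $\cO_\alpha$ for almost all $\alpha$, such that $\omega(V_\alpha,V_{-\alpha})=0$ and,
for large $N$,
\begin{equation}\label{index}
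(z-\alpha)^N\cO_\alpha\subset V_\alpha\subset(z-\alpha)^{-N}\cO_\alpha,\qquad
\dim V_\alpha/(z-\alpha)^N\cO_\alpha=N .
\end{equation}
Counting dimensions gives $V_\alpha=V_{-\alpha}^\perp$. By \eqref{index}, the orders of
the non-zero elements of $V_\alpha$ form a set
\[
S_\alpha=\{\nu^\alpha_1<\nu^\alpha_2<\cdots\},\qquad \nu_i^\alpha=i-1-\lambda_i^\alpha,
\]
where $\lambda^\alpha$ is a partition. Since $V_\alpha=V_{-\alpha}^\perp$, we have
\begin{equation}\label{gaps}
\Z\setminus S_\alpha=\{-1-\nu\mid\nu\in S_{-\alpha}\}.
\end{equation}
This says that $\lambda^{-\alpha}$ is conjugate to $\lambda^\alpha$ \cite[Section
I.1]{Mac}. The number $k_\alpha=k_{-\alpha}$ of negative elements of $S_\alpha$ is the
number of diagonal boxes of $\lambda^\alpha$.

In each $V_\alpha$ choose one element of each negative order that occurs. List all of
them as $f_1,\ldots,f_k$, where $f_i\in V_{\alpha_i}$ has order $-a_i-1$. Define
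\begin{equation}\label{T}
\begin{aligned}
\tau_V(t)&=\det\left(T_{ij}(t)\right)_{1\le i,j\le k},\\
T_{ij}(t)&=\Res_{u=\alpha_i}\Res_{v=\alpha_j}
\frac{f_i(u)f_j(v)}{u+v}\,e^{\xi(t,u)-\xi(t,-v)} .
\end{aligned}
\end{equation}
We call \eqref{T} the \emph{multi-point Giambelli formula}. Note that shifting $t$ by the
coefficients of an odd polynomial $q(z)$ amounts to replacing $V$ by the Lagrangian
family $e^{q(z)}V$.

Call $P=1+\sum_{j\ge1}w_j(x)\partial^{-j}$ \emph{admissible} if $P^*=P^{-1}$ and the
$w_j$ are rational functions that vanish at infinity and have a common denominator.

\begin{theorem}\label{Tdet}
(a) $\tau_V$ is a CKP tau-function of rational type, of degree
$\sum_\alpha|\lambda^\alpha|$ in $t_1$. Up to a constant factor it depends only on $V$.

(b) The maps $V\mapsto\tau_V$ and $\tau\mapsto P(x,0,0,\ldots)$ are bijections between
Lagrangian families, CKP tau-functions of rational type up to a constant factor, and
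admissible operators.

(c) $\tau_V$ is $p$-reduced if and only if $pV_\alpha\subset V_\alpha$ for all $\alpha$.
For this it suffices that $p(L)$ be differential at $t=(x,0,0,\ldots)$.
\end{theorem}

We need a lemma on factors of operators with constant coefficients. Applying it in both
$x$ and $z$ is a device from the theory of bispectral Darboux transformations
\cite{W1,BHY}.

\begin{lemma}\label{Lfactor}
Let $F=\C(u)$ or $\C((u^{-1}))$, and let $M\in F[\partial_u]$ be a monic right factor of
a non-zero operator with constant coefficients. Then $M$ has a fundamental system of
solutions of the form $r(u)e^{\alpha u}$, with $r$ a polynomial. Its coefficients are
rational. If $d_\alpha$ of these solutions have exponent $\alpha$, then $M$ tends to
$\prod_\alpha(\partial_u-\alpha)^{d_\alpha}$ as $u\to\infty$.
\end{lemma}

\noindent{\bf Proof.}
We take kernels in $\bigoplus_\alpha Fe^{\alpha u}$; operators preserve each summand.
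The kernel of $\partial_u-\alpha-f'/f$ is $\C fe^{\alpha u}$, because $g'=\kappa g$ has
no non-zero solution in $F$ when $\kappa\ne0$. An operator that kills $fe^{\alpha u}$ has
this first order operator as a right factor. By induction, the dimension of the kernel of
a non-zero operator is at most its order.

Let $Q=M'M$ have constant coefficients. Then
$\ord Q=\dim\ker Q\le\dim\ker M'+\dim\ker M$. So $\dim\ker M=\ord M$, and
$\ker M\subset\ker Q$ gives the first claim. Splitting off these solutions one at a time,
we write $M$ as a product of factors $\partial_u-\alpha-f'/f$ with $f\in\C(u)$, of which
$d_\alpha$ belong to $\alpha$. This gives the other claims.
\hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{Tdet}.}
(a) Put
\[
\varphi_i(t)=\Res_{u=\alpha_i}f_i(u)e^{\xi(t,u)},\qquad
\Phi_j(t,z)=\Res_{v=\alpha_j}\frac{f_j(v)e^{-\xi(t,-v)}}{z+v}.
\]
Then $-\Phi_j$ is the polar part of $f_j(-z)e^{-\xi(t,z)}$ at $z=-\alpha_j$.

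The entry $T_{ij}$ is $e^{\xi(t,\alpha_i)-\xi(t,-\alpha_j)}$ times a polynomial in $x$.
The exponentials cancel in the determinant, since $k_\alpha=k_{-\alpha}$. Scale the $f_i$
to have leading coefficient $1$. If $\alpha_i+\alpha_j\neq0$, the polynomial has degree
at most $a_i+a_j$. If $\alpha_i+\alpha_j=0$, the identity
$\partial_xT_{ij}=\varphi_i(t)\varphi_j(\iota t)$ shows that its leading term is
\[
\frac{x^{a_i+a_j+1}}{a_i!\,a_j!\,(a_i+a_j+1)}.
\]
Hence $\tau_V$ has degree $\sum_i(2a_i+1)=\sum_\alpha|\lambda^\alpha|$. Indeed, the
coefficient of this power of $x$ is a non-zero constant times a product of Cauchy
determinants, one for each $\alpha$.

The order of the two residues in \eqref{T} does not matter. This is clear if
$\alpha_i+\alpha_j\ne0$. Otherwise let $F=f_i(z)e^{\xi(t,z)}$ and
$G=f_j(-z)e^{-\xi(t,z)}$, with polar parts $F_-$ and $G_-$ at $\alpha_i$. The two orders
give $-\Res FG_-$ and $\Res F_-G$, which differ by $\Res FG=\omega(f_i,f_j)=0$. Since
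$\xi(\iota t,z)=-\xi(t,-z)$, we get $T_{ij}(\iota t)=T_{ji}(t)$. So $\tau_V$ is
$\iota$-invariant.

The shift $t\mapsto t-[z^{-1}]$ multiplies the integrand in \eqref{T} by
$1-\frac{u+v}{z+v}$. Thus it replaces $T_{ij}$ by $T_{ij}-\varphi_i\Phi_j$, and the wave
function of $\tau_V$ is
\begin{equation}\label{wave}
w(t,z)=e^{\xi(t,z)}\Big(1-\sum_{i,j}\Phi_j(t,z)\,(T^{-1})_{ji}\,\varphi_i(t)\Big).
\end{equation}

Let $E_\alpha$ be the span of the $f_i$ with $\alpha_i=\alpha$. From
$V_{\pm\alpha}\subset E_{\pm\alpha}+\cO_{\pm\alpha}$ and $V_\alpha=V_{-\alpha}^\perp$ we
obtain
\begin{equation}\label{VE}
V_\alpha=E_\alpha\oplus(\cO_\alpha\cap E_{-\alpha}^\perp)
=(E_\alpha+\cO_\alpha)\cap E_{-\alpha}^\perp .
\end{equation}
Put $U_\alpha=\{f(-z)\mid f\in V_{-\alpha}\}$, with scalars extended to functions of $t$
when necessary. Let $r(z)$ be rational, with finite value $\epsilon$ at infinity. By
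\eqref{VE}, $e^{\xi(t,z)}r(z)$ lies in every $U_\alpha$ if and only if
\[
r=\epsilon+\sum_j\gamma_j\Phi_j,\qquad\text{where}\quad
\epsilon\varphi_i+\sum_jT_{ij}\gamma_j=0\ \text{ for all } i .
\]
Consequently, whenever $\tau_V(t)\ne0$,
\begin{equation}\label{unique}
e^{\xi(t,z)}r(z)\in U_\alpha\ \text{for all }\alpha
\quad\Longleftrightarrow\quad e^{\xi(t,z)}r(z)=r(\infty)\,w(t,z).
\end{equation}
So $w$ depends only on $V$. Moreover $w(t,z)\in U_\alpha$ and $w(t',-z)\in V_\alpha$, so
their product has zero residue at every $\alpha$. The sum of these residues is the
left-hand side of \eqref{bil}. This proves (a).

(b) If $\tau$ is of rational type, the initial value of $P$ is admissible, with
denominator $\tau(x,0,\ldots)$, and it determines $\tau$ up to a constant factor. It
remains to show that each admissible $P$ comes from exactly one $V$. After a shift of $x$
we may assume that $x=0$ is a generic point. Let $\psi=Pe^{xz}$, and let $W$ be the span
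of the series $\partial_x^j\psi(0,z)$, $j\ge0$. It contains an element of each degree
$j\ge0$ in $z$.

Suppose that $P$ comes from $V$. Then $W$ is contained in
\begin{equation}\label{Wprime}
W'=\{g\in\C(z)\mid g\in U_\alpha\text{ for all }\alpha\}.
\end{equation}
By \eqref{unique} at $t=0$, the space $W'$ has no non-zero element of negative degree.
Hence $W=W'$. By the Chinese remainder theorem, $W'$ is dense in
$\prod_{\alpha\in Z}U_\alpha$ for each finite set $Z$. Thus $P$ determines $V$.

Now let $P$ be any admissible operator, with monic common denominator $d(x)$ of degree
$N$. Then $K=dP=\sum_{i=0}^Nx^ig_i(\partial)$, where $g_i\in\C[[\partial^{-1}]]$ and
$g_N=1$, and $KK^*=d(x)^2$. Substitute $\partial\mapsto u$, $x\mapsto-\partial_u$ and
apply Lemma \ref{Lfactor} to $\pm K^*$ over $\C((u^{-1}))$. We find that the $g_i$ are
rational. Let $q$ be their monic common denominator.

The operator $M=Pq(\partial)$ is differential. It satisfies
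$M^*M=q(-\partial)q(\partial)$ and tends to $q(\partial)$ as $x\to\infty$. By Lemma
\ref{Lfactor}, its kernel is spanned by functions $\Res_{z=\alpha}h(z)e^{xz}$, where $h$
runs over a space $H_\alpha$ of polar parts at $\alpha$ of dimension $\ord_\alpha q$. Put
\[
U_\alpha=\{g\in q^{-1}\cO_\alpha\mid\Res_{z=\alpha}hqg=0\text{ for all }h\in H_\alpha\}.
\]
These spaces satisfy \eqref{index}. They contain $\psi(x,z)$, because $q\psi=Me^{xz}$.
The space \eqref{Wprime} contains $W$ and has codimension $\deg q$ in $q^{-1}\C[z]$,
while $W$ has codimension at most $\deg q$. So again $W=W'$.

By \eqref{bil0}, $\sum_\alpha\Res_{z=\alpha}g(z)\tilde g(-z)=0$ for $g,\tilde g\in W$.
By density, $\omega(U_\alpha,U_{-\alpha})=0$ for each $\alpha$. Hence
$V_\alpha=\{g(-z)\mid g\in U_{-\alpha}\}$ is a Lagrangian family. By \eqref{unique},
$\psi$ is the initial value of its wave function.

(c) Since $p$ is even or odd, it preserves all $V_\alpha$ if and only if it preserves all
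$U_\alpha$. If it does, then $p(L)_-w=p(z)w-p(L)_+w$ lies in all $U_\alpha$, and it
vanishes by \eqref{unique}. Conversely, if $p(L)$ is differential at $t=(x,0,\ldots)$,
then $p(z)\psi=p(L)\psi$ gives $pW\subset W$. By density, $pU_\alpha\subset U_\alpha$.
\hfill$\square$

\section{Reductions and free parameters}\label{S4}

Let $p$ be monic of degree $n\ge2$, with $p(-z)=(-1)^np(z)$. Define $e_\alpha\ge1$ and
$\gamma^\alpha=(\gamma^\alpha_1,\gamma^\alpha_2,\ldots)$ by the expansion
\[
\pi_\alpha(z):=p(z)-p(\alpha)=\mathrm{const}\cdot(z-\alpha)^{e_\alpha}
\exp\xi(\gamma^\alpha,z-\alpha).
\]
Note that $\pi_{-\alpha}(-z)=(-1)^n\pi_\alpha(z)$. A \emph{$p$-diagram} is a family
$\lambda=(\lambda^\alpha)$ of partitions, almost all empty, such that $\lambda^{-\alpha}$
is conjugate to $\lambda^\alpha$ and $S_\alpha+e_\alpha\subset S_\alpha$. The last
condition says that $\lambda^\alpha$ is an $e_\alpha$-core, or $e_\alpha$-periodic in the
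language of \cite{KL}. It forces $\lambda^\alpha=\emptyset$ unless $p'(\alpha)=0$.

For each row $i\ge1$ of $\lambda^\alpha$, possibly empty, write
\[
\nu^\alpha_i=\nu^\alpha_{\bar\imath}+r_ie_\alpha\qquad\text{with $r_i\ge0$ maximal}.
\]
Call the row \emph{leading} if $r_i=0$. We include the unreduced case $p=0$ by dropping
the core condition, declaring all rows to be leading, and putting $\gamma^\alpha=0$.

The box $(i,j)$ of $\lambda^\alpha$ has hook length
\[
h=-1-\nu_i^\alpha-\nu_j^{-\alpha},
\]
and this number is negative if $(i,j)$ lies outside $\lambda^\alpha$. For such a box,
$\bar\jmath$ and $r_j$ always refer to row $j$ of $\lambda^{-\alpha}$. Fix a set $\C_+$
containing exactly one of $\pm\alpha$ for each $\alpha\ne0$, with $0\notin\C_+$. The box
is called \emph{marked} if row $i$ is leading and $i\le k_\alpha$. A marked box is called
\emph{free} in the following three cases, and \emph{dependent} otherwise:
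\begin{itemize}
\item $\bar\jmath>i$;
\item $\bar\jmath=i$ and $\alpha\in\C_+$;
\item $\bar\jmath=i$, $\alpha=0$ and $h$ is odd.
\end{itemize}

Put a complex number in each marked box. For a leading row $i\le k_\alpha$, let
$c^\alpha_i=(c^\alpha_{1,i},c^\alpha_{2,i},\ldots)$. Here $c^\alpha_{h,i}$ is the number
in the box of hook length $h$ in that row, and is $0$ if there is no such box. Define
\begin{equation}\label{f}
f^\alpha_i=\pi_\alpha^{r_i}\,(z-\alpha)^{\nu^\alpha_{\bar\imath}}
\exp\xi(c^\alpha_{\bar\imath},z-\alpha),\qquad 1\le i\le k_\alpha .
\end{equation}
To a marked box $(i,j)$ of $\lambda^\alpha$ with $\bar\jmath\le k_\alpha$, in particular
to each dependent box, we attach the equation
\begin{equation}\label{constraint}
s_h\left(c_i^\alpha-\iota c^{-\alpha}_{\bar\jmath}+r_j\gamma^\alpha\right)=0 .
\end{equation}

\begin{theorem}\label{Tfree}
Let $\lambda$ be a $p$-diagram, and fill its free boxes with arbitrary complex numbers.

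(a) The equations \eqref{constraint} of the dependent boxes determine the numbers in
those boxes, by recursion on $h$, as polynomials in the free ones.

(b) The determinant \eqref{T} formed from the functions \eqref{f} is a $p$-reduced CKP
tau-function of rational type.

(c) Up to a constant factor, every $p$-reduced CKP tau-function of rational type is
obtained from exactly one $p$-diagram and exactly one filling of its free boxes.
\end{theorem}

\noindent{\bf Proof.}
(a) Computing the residue shows that \eqref{constraint} is equivalent to
\begin{equation}\label{orth}
\omega\left(f^\alpha_i,\pi_{-\alpha}^{r_j}f^{-\alpha}_{\bar\jmath}\right)=0 .
\end{equation}
Define the \emph{partner} of a marked box $(i,j)$ with $\bar\jmath\le k_\alpha$ to be the
box $(\bar\jmath,i')$ of $\lambda^{-\alpha}$, where
$\nu^\alpha_{i'}=\nu_i^\alpha+r_je_\alpha$ (and $i'=i$ if $p=0$). This is an involution
on such boxes, and it preserves $h$. By \eqref{orth}, partners have equivalent equations.
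The equation has the form
\[
c^\alpha_{h,i}+(-1)^hc^{-\alpha}_{h,\bar\jmath}
+(\text{a polynomial in the numbers with smaller hook length})=0,
\]
where the first two numbers are those in the box and in its partner.

Of two distinct partners exactly one is dependent, and we solve for it. A box is its own
partner exactly when $\alpha=0$ and $\bar\jmath=i$. If $h$ is even, such a box is
dependent, and its number has coefficient $2$ in the equation. If $h$ is odd, the box is
free and $\pi_0^{r_j}$ has even order at $0$. Then $\pi_0^{r_j}$ is an even function, and
\eqref{orth} holds identically, being the residue at $0$ of an even series. This proves
(a). It also shows that the equations of the dependent boxes imply all equations
\eqref{constraint}.

(b) We claim that $\omega(f^\alpha_i,\pi^r_{-\alpha}f^{-\alpha}_l)=0$ for all leading rows
$i,l\le k_\alpha$ and all $r\ge0$. Indeed, the second argument is zero or has order
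$\nu_j^{-\alpha}$ for some $j$. If $(i,j)$ is a box of $\lambda^\alpha$, the claim is
\eqref{orth}. If not, then $h<0$ and the product has no pole.

Let $E_\alpha$ be the span of the $f_i^\alpha$, and put
$V_\alpha=E_\alpha\oplus(\cO_\alpha\cap E_{-\alpha}^\perp)$. By the claim,
$\omega(V_\alpha,V_{-\alpha})=0$. The second summand has codimension $k_\alpha$ in
$\cO_\alpha$, so \eqref{index} holds. Thus $V$ is a Lagrangian family. Its partitions are
the $\lambda^\alpha$, since the negative orders at $\alpha$ and $-\alpha$ give their
Frobenius coordinates.

Each $\pi_\alpha f_i^\alpha$ is either another of the functions \eqref{f}, or lies in
$\cO_\alpha\cap E_{-\alpha}^\perp$ by the claim. If $g\in\cO_\alpha\cap E_{-\alpha}^\perp$
and $f\in E_{-\alpha}$, then $\omega(\pi_\alpha g,f)=\pm\omega(g,\pi_{-\alpha}f)=0$. Hence
$pV_\alpha\subset V_\alpha$, and (b) follows from Theorem \ref{Tdet}.

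(c) By Theorem \ref{Tdet}, the tau-function is a multiple of $\tau_V$ for a unique $V$,
and $pV_\alpha\subset V_\alpha$. So the partitions of $V$ form a $p$-diagram. By
\eqref{gaps}, a positive integer $h$ is a hook length in row $i$ of $\lambda^\alpha$ if
and only if $\nu_i^\alpha+h\notin S_\alpha$.

It follows that $V_\alpha$ contains exactly one element
$(z-\alpha)^{\nu_i^\alpha}\exp\xi(c,z-\alpha)$ with $c$ supported on these hook lengths.
To find it, start from any element with this leading term. For $h=1,2,\ldots$ with
$\nu_i^\alpha+h\in S_\alpha$, remove $c_h$ by subtracting an element of $V_\alpha$ of
order $\nu_i^\alpha+h$. This leaves $c_1,\ldots,c_{h-1}$ unchanged, and the process
converges in $V_\alpha$ by \eqref{index}. If there were two such elements, the order of
their difference would lie outside $S_\alpha$.

Hence there is exactly one filling of the marked boxes for which all $f_i^\alpha$ lie in
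$V_\alpha$. It satisfies \eqref{orth}, and by \eqref{VE} the construction in (b) returns
$V$.
\hfill$\square$

\medskip
For $p=0$ the free boxes are those above the diagonals, together with the diagonal boxes
for $\alpha\in\C_+\cup\{0\}$. Their number is
$\frac12\left(k_0+\sum_\alpha|\lambda^\alpha|\right)$.

\section{Poles of solutions of a single equation}\label{S5}

Let $n,m\ge2$ be coprime, and let $R=\C[[y_1,y_2]]$. In this section
\[
A=\partial^n+\sum_{j<n}u_j\partial^j,\qquad B=\partial^m+\sum_{j<m}v_j\partial^j
\]
are differential operators with coefficients in $R((x))$. We assume that
$u_{n-1},v_{m-1}\in R$ and that
\begin{equation}\label{ZS}
[\partial_{y_1}-A,\partial_{y_2}-B]=0 .
\end{equation}
No condition on adjoints is imposed. Our aim is to remove the pole at $x=0$.

\begin{proposition}\label{Plocal}
There is a monic differential operator $D$ over $R((x))$ such that
$D(\partial_{y_1}-A)D^{-1}=\partial_{y_1}-\tilde A$, where
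$\tilde A=\partial^n+u_{n-1}\partial^{n-1}+\cdots$ is a differential operator over
$R[[x]]$.
\end{proposition}

The proof uses three lemmas. The first is a Newton polygon argument of the kind familiar
from Dixmier's work on the Weyl algebra \cite{Di}.

\begin{lemma}\label{LNewton}
Let $\bar A,\bar B\in R[x^{\pm1}][z]$ be monic of degrees $n,m$ in $z$, and homogeneous
for a grading with $\deg z=\rho>0$ and $\deg x=\pm1$. Suppose that $\bar A$ has no term in
$z^{n-1}$ and that $\bar A_z\bar B_x=\bar A_x\bar B_z$. Then $\bar A=z^n$ and
$\bar B=z^m$.
\end{lemma}

\noindent{\bf Proof.}
Euler's identity turns the hypothesis into $m\bar B\bar A_z=n\bar A\bar B_z$. So
$\bar A^m=\bar B^n$. Since $n$ and $m$ are coprime, $\bar A=(z-r)^n$ and $\bar B=(z-r)^m$
for some $r$. The coefficient of $z^{n-1}$ gives $r=0$.
\hfill$\square$

\begin{lemma}\label{Lexp}
(a) With $\theta=x\partial$, there are $A_l,B_l\in R[\theta]$ such that
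\[
A=\sum_{l\ge0}x^{l-n}A_l(\theta),\qquad B=\sum_{l\ge0}x^{l-m}B_l(\theta).
\]

(b) The roots $\nu_1<\cdots<\nu_n$ of $A_0$ are integers, distinct modulo $n$, with sum
$n(n-1)/2$. The roots $\mu_1,\ldots,\mu_m$ of $B_0$ are integers, distinct modulo $m$, and
\[
S:=\bigcup_i(\nu_i+n\Z_{\ge0})=\bigcup_j(\mu_j+m\Z_{\ge0}).
\]
\end{lemma}

\noindent{\bf Proof.}
(a) Let $\rho$ be the largest of the numbers $-\ord u_j/(n-j)$ and $-\ord v_j/(m-j)$,
where $\ord$ is the order at $x=0$. We must exclude $\rho>1$. In that case give
$x^{-a}\partial^j$ the weight $a+\rho j$. Let $\bar A,\bar B$ be the symbols of the parts
of $A,B$ of top weights $n\rho,m\rho$. The part of $[A,B]$ of weight $(n+m-1)\rho+1$ has
symbol $\bar A_z\bar B_x-\bar A_x\bar B_z$. It vanishes, because
$[A,B]=B_{y_1}-A_{y_2}$ has weight at most $\max(n,m)\rho$. Lemma \ref{LNewton} now
contradicts the choice of $\rho$.

(b) The terms of lowest degree in \eqref{ZS} give
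\[
A_0(\theta-m)B_0(\theta)=B_0(\theta-n)A_0(\theta).
\]
Fix a coset $\kappa+\Z$ in an algebraic closure of the fraction field of $R$. Let $a(X)$
be the sum of $X^{\nu-\kappa}$ over the roots $\nu$ of $A_0$ in this coset, counted with
multiplicity. Define $b(X)$ in the same way from $B_0$. Comparing roots gives
\begin{equation}\label{ab}
(1-X^m)\,a(X)=(1-X^n)\,b(X).
\end{equation}
By coprimality, $1+X+\cdots+X^{n-1}$ divides $a(X)$ in $\Z[X^{\pm1}]$. So each class
modulo $n$ in the coset contains the same number of roots. As $A_0$ has $n$ roots, they
all lie in one coset, one in each class. Their sum is $n(n-1)/2$, because $u_{n-1}$ has
no pole. This forces $\kappa\in\Z$. The same argument applies to $B_0$. The last
assertion is \eqref{ab} divided by $(1-X^n)(1-X^m)$.
\hfill$\square$

\medskip
Adjoin a symbol $\ell=\log x$, so that $\partial\ell=1/x$.

\begin{lemma}\label{Lnolog}
(a) For each $c\in R^n$ the equation $\psi_{y_1}=A\psi$ has a unique solution in
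$R((x))[\ell]$ in which the coefficient of $x^{\nu_i}\ell^0$ is $c_i$ for all $i$.

(b) None of these solutions involves $\ell$.

(c) There is $\phi\in x^{\nu_1}R[[x]]^\times$ with $\phi_{y_1}=A\phi$ and
$\phi_{y_2}=B\phi$.
\end{lemma}

\noindent{\bf Proof.}
(a) For $\psi=\sum_\sigma\psi_\sigma(\ell)x^\sigma$ the equation reads
\begin{equation}\label{Frob}
A_0(\sigma+\partial_\ell)\psi_\sigma=\partial_{y_1}\psi_{\sigma-n}
-\sum_{l\ge1}A_l(\sigma-l+\partial_\ell)\psi_{\sigma-l}.
\end{equation}
If $A_0(\sigma)\neq0$, the operator on the left is invertible on $R[\ell]$ and preserves
degrees. If $\sigma=\nu_i$, it is $\partial_\ell$ times such an operator. So
$\psi_\sigma=0$ for $\sigma<\nu_1$, and the other $\psi_\sigma$ are determined
recursively by $c$. The degree in $\ell$ can grow only at the $\nu_i$, so it is bounded.

(b) Induction in \eqref{Frob} gives $\psi_\sigma=\sum_iQ_{\sigma,i}c_i$. Here
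$Q_{\sigma,i}\in R[\ell][\partial_{y_1}]$ has order at most $(\sigma-\nu_i)/n$ in
$\partial_{y_1}$, and is zero for $\sigma<\nu_i$. Only the first term on the right of
\eqref{Frob} can contribute to this maximal order. Hence, for $r\ge0$,
\begin{equation}\label{top}
Q_{\nu_i+rn,i}=\frac{\partial_{y_1}^r}{A_0(\nu_i+n)\cdots A_0(\nu_i+rn)}
+\text{terms of lower order}.
\end{equation}

The operators $\partial_\ell$ and $B-\partial_{y_2}$ commute with each other and with
$\partial_{y_1}-A$. So they act on the space of solutions, which we identify with $R^n$.
They act as $\mathsf N$ and $\mathsf B-\partial_{y_2}$, where $\mathsf N$ and $\mathsf B$
are matrices over $R[\partial_{y_1}]$ with entries
\[
\mathsf N_{ji}=\frac{\partial Q_{\nu_j,i}}{\partial\ell}\Big|_{\ell=0},\qquad
\mathsf B_{ji}=\sum_{l\ge0}B_l(\nu_j+m-l+\partial_\ell)\,Q_{\nu_j+m-l,i}\Big|_{\ell=0}.
\]
The matrix $\mathsf N$ is strictly triangular, and
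\begin{equation}\label{iso}
\frac{\partial\mathsf N}{\partial y_2}=[\mathsf B,\mathsf N].
\end{equation}

Give a term $f\partial_{y_1}^r$ in position $(j,i)$ the weight $rn+\nu_i-\nu_j$. This
filters the matrix algebra. The associated graded algebra consists of the matrices over
$R[\eta]$, where $\eta$ is the symbol of $\partial_{y_1}$. The matrix $\mathsf B$ has
weight at most $m$. Let $\Lambda$ be its symbol of weight $m$.

For each $j$ we have $\nu_j+m\in S$. So $\nu_j+m=\nu_i+rn$ for a unique $i$, and
$r\ge0$. By \eqref{top}, the only entry of $\Lambda$ in row $j$ that can be non-zero is
\[
\Lambda_{ji}=\frac{B_0(\nu_j+m)\,\eta^r}{A_0(\nu_i+n)\cdots A_0(\nu_i+rn)}.
\]
It is indeed non-zero: each root of $B_0$ is the least element of $S$ in its class modulo
$m$, whereas $\nu_j\in S$. The permutation $j\mapsto i$ is addition of $m$ on the classes
modulo $n$, so it is an $n$-cycle. The characteristic polynomial of $\Lambda$ is
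therefore $X^n-\delta$ with $\delta\ne0$, and $\Lambda$ has $n$ distinct eigenvalues.

Suppose that $\mathsf N\ne0$. Let $e$ be its weight and $\bar{\mathsf N}\neq0$ its symbol.
The part of \eqref{iso} of weight $e+m$ is $[\Lambda,\bar{\mathsf N}]=0$. So
$\bar{\mathsf N}$ is diagonalizable over an extension field. It is also strictly
triangular, hence zero. This contradiction shows that $\mathsf N=0$, that is,
$\partial_\ell\psi=0$ for every solution $\psi$.

(c) Solve $c_{y_2}=\mathsf Bc$, $c|_{y_2=0}=(1,0,\ldots,0)$, recursively in powers of
$y_2$. Take for $\phi$ the solution attached to $c$.
\hfill$\square$

\medskip\noindent{\bf Proof of Proposition \ref{Plocal}.}
We lower the singularity by Darboux transformations, as Duistermaat and Gr\"unbaum
\cite{DG} do for Schr\"odinger operators. With $\phi$ as in Lemma \ref{Lnolog}(c), let
$D_1=\phi\circ\partial\circ\phi^{-1}$. We have
$\phi^{-1}(\partial_{y_1}-A)\phi=\partial_{y_1}-A'\partial$ for a differential operator
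$A'$, because the left-hand side kills $1$. Conjugating by $\phi\partial$ shows that
\[
D_1(\partial_{y_1}-A)D_1^{-1}=\partial_{y_1}-\hat A
\]
with $\hat A$ differential over $R((x))$. The same holds for $B$, and the pair
$\hat A,\hat B$ satisfies \eqref{ZS}.

Consider the identity $\hat AD_1=D_1A+(D_1)_{y_1}$. Its highest terms in $\partial$ show
that $\hat A=\partial^n+u_{n-1}\partial^{n-1}+\cdots$, and similarly for $\hat B$. So the
new pair satisfies all our assumptions. Its terms of lowest degree give
\[
\hat A_0(\theta-1)(\theta-\nu_1)=(\theta-\nu_1-n)A_0(\theta).
\]
Hence the new set $S$ is obtained by deleting the least element of the old one and
subtracting $1$.

Since $S$ contains all large integers, after finitely many steps it consists of all
integers from some point on. Let $\tilde A$ be the operator reached at that stage. By the
formula for the sum of the roots, its $\nu_i$ are $0,1,\ldots,n-1$. Lemma \ref{Lnolog}
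gives solutions $\phi_i\in x^i+x^{i+1}R[[x]]$ for $0\le i<n$. Their Wronskian is a unit
of $R[[x]]$. Solving the equations $\tilde A\phi_i=(\phi_i)_{y_1}$ for the coefficients
of $\tilde A$ by Cramer's rule, we see that these lie in $R[[x]]$.
\hfill$\square$

\section{Rational solutions of a single equation}\label{S6}

We call a solution of \eqref{ZS} or \eqref{Lax} \emph{rational} if its coefficients are
rational functions of $x$ over the field of meromorphic functions of the times on some
domain. We call it \emph{bounded} if they have finite limits as $x\to\infty$. At a generic
point of the domain, the poles $x_i(y)$ are holomorphic and take distinct values, and the
coefficients of the partial fraction expansions are holomorphic. For \eqref{ZS} we choose
such a point as the origin and work near it.

\begin{theorem}\label{TZS}
Let $n,m\ge3$ be odd and coprime. Let $A,B$ be monic skew-adjoint differential operators
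of orders $n,m$ that form a bounded rational solution of \eqref{ZS}. Let $p(\partial)$
and $q(\partial)$ be their limits at $x=\infty$, and define
$\Theta=\sum_j\Theta_j(y)z^j$ by
\[
d\Theta=p(z)\,dy_1+q(z)\,dy_2,\qquad\Theta|_{y=0}=0.
\]
Then there is a CKP tau-function of rational type, unique up to a constant factor, such
that
\begin{equation}\label{AB}
A=p(L)_+,\quad B=q(L)_+\qquad\text{at}\quad t=(x+\Theta_1,0,\Theta_3,0,\ldots).
\end{equation}
Conversely, \eqref{AB} is such a solution for every CKP tau-function of rational type and
all odd monic $p,q$ of degrees $n,m$, holomorphic in $y$, with $p_{y_2}=q_{y_1}$.
\end{theorem}

For decaying solutions the substitution is simply $t_1=x$, $t_n=y_1$, $t_m=y_2$. The case
$(n,m)=(3,5)$ is the CKP equation.

\begin{theorem}\label{TLax}
Let $n\ge2$, and let $m\ge3$ be odd and coprime to $n$.

(a) If $m\ge n+2$, then every rational solution of \eqref{Lax} is bounded.

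(b) The bounded rational solutions of \eqref{Lax} are exactly the operators
\begin{equation}\label{Lsol}
\cL=p(L)\quad\text{at}\quad t=(x+q_1y,0,q_3y,0,\ldots),\qquad
\sum_jq_jz^j=\big(p(z)^{m/n}\big)_+ .
\end{equation}
Here $p\in\C[z]$ is monic of degree $n$ with $p(-z)=(-1)^np(z)$, and $L$ belongs to one of
the tau-functions of Theorem \ref{Tfree}. The solution determines $p$, the $p$-diagram and
the numbers in its free boxes.
\end{theorem}

Both theorems rest on the next proposition. Replace holomorphic functions of $y$ by their
Taylor series in $R$. Let $\cR$ be the ring generated over $R$ by the $(x-x_i)^{-1}$, and
let $\cR_0$ be the ideal of elements vanishing at $x=\infty$. The $x_i-x_j$ are units for
$i\neq j$, so $\cR_0$ is spanned over $R$ by the $(x-x_i)^{-l}$, $l\ge1$. It is stable
under all derivatives. The construction of a wave operator by checking residues step by
step follows Krichever's method; the residues are controlled here by Proposition
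\ref{Plocal}.

\begin{proposition}\label{Pglobal}
Let $A,B$ be monic differential operators over $\cR$ of coprime orders $n,m\ge2$, without
terms in $\partial^{n-1}$ and $\partial^{m-1}$ respectively, satisfying \eqref{ZS}. Let
$p(\partial),q(\partial)$ be their limits at infinity. Then there is a unique
$P=1+\sum_{j\ge1}w_j\partial^{-j}$ with $w_j\in\cR_0$ such that
\begin{equation}\label{dress}
P_{y_1}=AP-Pp(\partial).
\end{equation}
It satisfies $P_{y_2}=BP-Pq(\partial)$, and the coefficients of $(P^*)^{-1}$ have poles of
bounded order.
\end{proposition}

\noindent{\bf Proof.}
The right-hand side of \eqref{dress} is $[p(\partial),P]+(A-p(\partial))P$. Taking the
coefficient of $\partial^{n-1-j}$, we see that \eqref{dress} is a recursion
\begin{equation}\label{rec}
n\,\partial_xw_j=F_j,\qquad j\ge1 .
\end{equation}
Here $F_j$ depends only on $w_1,\ldots,w_{j-1}$, and it lies in $\cR_0$ if they do. This
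gives uniqueness. For existence we must show that $F_j$ has no residue at any $x_i$.

Fix $i$ and put $\zeta=x-x_i(y)$. Passing to the coordinates $\zeta,y_1,y_2$ adds elements
of $R\partial$ to $A$ and $B$, so Proposition \ref{Plocal} applies. Returning to the old
coordinates, we get a monic $D$ over $R((\zeta))$, of some order $l$, with
\[
D(\partial_{y_1}-A)D^{-1}=\partial_{y_1}-\tilde A .
\]
The operator $\tilde A$ has coefficients in $R[[\zeta]]$ and no term in $\partial^{n-1}$.
The recursion \eqref{rec} for $\tilde A$ and $p$ can be solved in $R[[\zeta]]$, with an
arbitrary constant of integration from $R$ at each step. For any resulting $\tilde P$, the
operator
\[
Q=D^{-1}\tilde P\partial^l=1+\sum_{j\ge1}g_j\partial^{-j},\qquad g_j\in R((\zeta)),
\]
solves \eqref{dress}. Changing the $j$-th constant of integration changes $g_j$ by the
same amount and does not change $g_1,\ldots,g_{j-1}$.

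Suppose that $w_1,\ldots,w_{j-1}\in\cR_0$ have been found, and that at each pole the
constants have been chosen so that they equal $g_1,\ldots,g_{j-1}$. Then
$F_j=n\,\partial_xg_j$ has no residue at $x_i$. So \eqref{rec} has a solution
$w_j\in\cR_0$. At each pole $w_j-g_j\in R$, and we adjust the $j$-th constant to make this
difference zero. By induction $P$ exists, and at each pole it equals such a $Q$.

For large $N$ the operator $P^{-1}\zeta^N=\partial^{-l}\tilde P^{-1}D\zeta^N$ has
coefficients in $R[[\zeta]]$. So does its adjoint $\zeta^N(P^*)^{-1}$. This bounds the
orders of the poles.

Finally, write $P^{-1}(\partial_{y_2}-B)P=\partial_{y_2}-q(\partial)-G$. The operator $G$
has coefficients in $\cR_0$. Equation \eqref{ZS} at $x=\infty$ gives $p_{y_2}=q_{y_1}$. So
\eqref{ZS} and \eqref{dress} imply $G_{y_1}=[p(\partial),G]$. If $G$ had a leading term
$g\partial^r$ with $g\neq0$, the coefficient of $\partial^{r+n-1}$ would give $g_x=0$.
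This is impossible for a non-zero element of $\cR_0$. Hence $G=0$.
\hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{TZS}.}
Skew-adjointness excludes the terms in $\partial^{n-1}$ and $\partial^{m-1}$, and it makes
$p$ and $q$ odd. Take $P$ from Proposition \ref{Pglobal}. The adjoint of \eqref{dress}
shows that $(P^*)^{-1}$ also solves \eqref{dress}. By uniqueness $P=(P^*)^{-1}$. So
$P|_{y=0}$ is admissible. By Theorem \ref{Tdet}(b), it is the initial value of the
operator $P_\tau(t)$ of a CKP tau-function $\tau$ of rational type.

The two equations of Proposition \ref{Pglobal} give $A=(Pp(\partial)P^{-1})_+$,
$B=(Pq(\partial)P^{-1})_+$ and
\begin{equation}\label{flow}
P_{y_1}=-(Pp(\partial)P^{-1})_-P,\qquad P_{y_2}=-(Pq(\partial)P^{-1})_-P.
\end{equation}
By \eqref{Sato}, $P_\tau(x+\Theta_1,0,\Theta_3,\ldots)$ also satisfies \eqref{flow}. A
solution of \eqref{flow} over $\C(x)[[y_1,y_2]]$ is determined by its value at $y=0$. So
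the two operators agree, which proves \eqref{AB}.

Conversely, let $\tau$ be of rational type and let $A,B$ be given by \eqref{AB}. They are
skew-adjoint, because $L$ is skew-adjoint when the even times vanish. By \eqref{T} they
are rational, and their limits are $p(\partial),q(\partial)$. By \eqref{flow}, $P_\tau$
conjugates the commuting operators $\partial_{y_1}-p(\partial)$ and
$\partial_{y_2}-q(\partial)$ into $\partial_{y_1}-A$ and $\partial_{y_2}-B$. So \eqref{ZS}
holds, and $P_\tau$ is the operator of Proposition \ref{Pglobal}. The uniqueness of that
operator gives the uniqueness of $\tau$.
\hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{TLax}.}
Put $A=\cL=\partial^n+\sum_{j\le n-2}u_j\partial^j$, $B=(\cL^{m/n})_+$ and $y_2=y$. Then
\eqref{Lax} is \eqref{ZS} for a pair that does not depend on $y_1$. The coefficient of
$\partial^j$ in $B$ is a polynomial in the $\partial_x^lu_i$. It is homogeneous of degree
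$m-j$ if $\partial_x^lu_i$ is given degree $n-i+l$.

(a) If $\cL$ is unbounded, then $\rho=\max_j\deg_xu_j/(n-j)\ge1/n$. Expand at $x=\infty$
and give $x^a\partial^j$ the weight $a+\rho j$. Then $A$ and $B$ have weights $n\rho$ and
$m\rho$. Let $\bar A,\bar B$ be their top symbols. The part of $[A,B]$ of weight
$(n+m-1)\rho-1$ has symbol $\bar A_z\bar B_x-\bar A_x\bar B_z$. Since $(m-1)\rho>1$, this
weight exceeds that of $A_y$, so the symbol vanishes. Lemma \ref{LNewton} gives
$\bar A=z^n$, contrary to the choice of $\rho$.

(b) Let $\cL$ be bounded, with limit $p(\partial)$. By \eqref{Lax} at $x=\infty$, $p$ does
not depend on $y$. The limit of $B$ is $q(\partial)$, where $q=(p^{m/n})_+$ is odd. Apply
Proposition \ref{Pglobal} at a generic point $y_0$. By \eqref{rec}, $P$ does not depend on
$y_1$, so $\cL P=Pp(\partial)$. Since $\cL^*=(-1)^n\cL$, the operator $(P^*)^{-1}$
satisfies the same equation, and so it equals $P$.

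As in the preceding proof, $P$ comes from some $\tau_V$, and \eqref{Lsol} holds with
$y-y_0$ in place of $y$. By Theorem \ref{Tdet}(c), $p$ preserves $V$. Replacing $V$ by
$e^{-y_0q(z)}V$ removes $y_0$. Then \eqref{Lsol} holds on the whole domain by analytic
continuation.

Conversely, for a $p$-reduced $\tau$ the operator $\cL=p(L)$ is differential and satisfies
$\cL^*=(-1)^n\cL$ when the even times vanish. Also $(\cL^{m/n})_+=q(L)_+$, so \eqref{Lax}
follows from \eqref{Sato}. The operator $\cL|_{y=0}$ determines $p$, and by \eqref{rec} it
determines the initial value of $P$. Theorems \ref{Tdet}(b) and \ref{Tfree}(c) complete
the proof.
\hfill$\square$

\begin{remark}\rm
(a) Coprimality cannot be dropped from either theorem. Let $d=\gcd(n,m)>1$, and let $M$ be
any monic skew-adjoint operator of order $d$ that does not depend on the times. Then
$A=M^{n/d}$, $B=M^{m/d}$ is a solution. The coefficient of $\partial^{n-2}$ in $A$ may
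have a simple pole, whereas in $p(L)_+$ it is a constant plus $n\,\partial_x^2\log\tau$.

(b) The bound in Theorem \ref{TLax}(a) cannot be lowered to $m\ge n+1$. For even $n$ and
$m=n+1$, the operator $\cL=\partial^n-\frac{nx}{(n+1)y}$ solves \eqref{Lax}.
\end{remark}

\section{The Kaup--Kupershmidt equation}\label{S7}

Suppose first that all $\alpha_i=0$ and $f_i=z^{-a_i-1}e^{\xi(c_i,z)}$. Expand
$(u+v)^{-1}$ in \eqref{T} in powers of $v/u$, and use $s_j(\iota t)=(-1)^js_j(-t)$. This
gives
\begin{equation}\label{Tchi}
T_{ij}(t)=\chi_{(a_i|a_j)}(t+c_i;t+\iota c_j).
\end{equation}
Equation \eqref{KK} is \eqref{Lax} for $\cL=\partial^3+u\partial+\frac12u_x$ and $m=5$
\cite[Section 6]{KL}. So both parts of Theorem \ref{TLax} apply to it.

\begin{corollary}\label{CKK}
The non-constant solutions of \eqref{KK} that are rational in $x$ are the functions
\[
u=\beta+3\,\partial_x^2\log\tau\left(x+\tfrac59\beta^2y,\,0,\,\tfrac53\beta y,\,0,\,y,\,0,
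\ldots\right),
\]
with $\beta$ and $\tau$ from the following list. Each solution occurs exactly once.

(1), (2) $\beta=0$ and $\tau=\det\big(\chi_{(a_i|a_j)}(t+c;t+\iota c)\big)_{1\le i,j\le k}$,
where $k\ge1$ and the data are as follows.
\[
\begin{array}{l|l|l}
 & \text{series (1)} & \text{series (2)}\\ \hline
a_1,\ldots,a_k & 3k-3,\ldots,3,0 & 3k-1,\ldots,5,2\\
\text{free } c_h & h=1,7,\ldots,6k-5 & h=5,11,\ldots,6k-1\\
 & h=2,5,\ldots,3k-4 & h=1,4,\ldots,3k-2\\
\text{dependent } c_h & h=4,10,\ldots,6k-8 & h=2,8,\ldots,6k-4\\
\text{number of parameters} & 2k-1 & 2k\\
\deg_x\tau & k(3k-2) & k(3k+2)
\end{array}
\]
The dependent constants are $c_{2j}=-\frac12s_j(2c_2,2c_4,\ldots,2c_{2j-2},0)$, and all
other $c_h$ are zero.

(3) $\beta=-3\alpha^2$ with $\alpha\in\C_+$, and $\tau$ is the determinant \eqref{T} formed
from the elements
\[
(z\pm2\alpha)^r(z\mp\alpha)^{2r-N}\exp\xi(c^\pm,z\mp\alpha)\in\cK_{\pm\alpha},
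\qquad 0\le 2r<N,
\]
where $N\ge1$ and $c^\pm=(c^\pm_1,0,c^\pm_3,0,\ldots,c^\pm_{2N-1},0,0,\ldots)$. The $N$
constants $c^+_h$ are free, and $c^-$ is determined by
\[
s_{2N-1-2r}\left(c^--c^+-r\left[\tfrac1{3\alpha}\right]\right)=0,\qquad 0\le r<N .
\]
Here $\deg_x\tau=N(N+1)$.

In particular, every solution that is rational in $x$ is rational in $(x,y)$.
\end{corollary}

\noindent{\bf Proof.}
We have $p=z^3+\beta z$ and $(p^{5/3})_+=z^5+\frac53\beta z^3+\frac59\beta^2z$. The
coefficient of $\partial$ in $p(L)$ is $\beta+3\partial_x^2\log\tau$. It remains to list
the non-empty $p$-diagrams and their marked boxes.

Let $\beta=0$. Then only $\lambda^0$ is non-empty, and it is a self-conjugate $3$-core. By
\eqref{gaps}, the least elements of $S_0$ in the three classes modulo $3$ are
$\nu_1,1,2-\nu_1$, where $\nu_1=2-3k$ or $\nu_1=-3k$. So the marked boxes are those of the
first row. Those with $\bar\jmath=1$ have as hook lengths the positive numbers
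$-1-2\nu_1-3r$, $r\ge0$, and they are free exactly when $h$ is odd. The others have as
hook lengths the positive numbers $-2-\nu_1-3r$, and they are free. Equation
\eqref{constraint} is $s_h(c-\iota c)=0$. With \eqref{Tchi}, this gives (1) and (2).

Let $\beta\neq0$. The critical points of $p$ are $\pm\alpha$, and
$\pi_{\pm\alpha}=(z\mp\alpha)^2(z\pm2\alpha)$. So $\lambda^\alpha=\lambda^{-\alpha}$ is a
$2$-core $(N,N-1,\ldots,1)$. The marked boxes fill the two first rows. They have
$\bar\jmath=1$ and $h=2N-1-2r_j$. Those of $\lambda^\alpha$ are free and those of
$\lambda^{-\alpha}$ are dependent. Since $\gamma^{-\alpha}=-[1/(3\alpha)]$ and
$\iota c^+=c^+$, we get (3).
\hfill$\square$

\begin{example}\rm
Up to a constant factor and translations of $x$ and $y$, the first members of the three
series are
\[
\tau=x,\qquad \tau=x^5+20y,\qquad \tau=\left(x-\tfrac59\beta^2y\right)^2-\frac3{4\beta}.
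\]
For real $\beta<0$ the last one gives a real solution without real poles.
\end{example}

\section{Comparison with the polynomial tau-functions}\label{S8}

We close by locating the results of \cite{KL} in this classification. If $\tau_V$ is a
polynomial, its wave function has no pole in $z$ at any $\alpha\neq0$. Then
$U_\alpha\subset\cO_\alpha$, so $\lambda^\alpha=\emptyset$ for $\alpha\ne0$. Conversely, in
that case $\tau_V$ is the polynomial \eqref{KLformula}, by \eqref{Tchi}. Thus the
polynomial tau-functions of the CKP hierarchy and of its $n$-reduction are those of Theorem
\ref{Tfree} with $p=0$ or $p=z^n$ and a diagram supported at $0$. Even for these, the
theorem gives more than \eqref{KLformula} with the constraints of \cite{KL}.

\begin{itemize}
\item The constants become coordinates. For series (1) and (2), the description in
\cite{KL} uses $6k-5$ and $6k-1$ constants with $k-1$ constraints. The numbers of
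independent parameters are $2k-1$ and $2k$.

\item The conditions become sufficient. The constraints
$s_{a_i+a_j+1}(c_i-\iota c_j)=0$, $i<j$, of \cite{KL} say that $\omega(f_i,f_j)=0$. The
$n$-reduction requires $\omega(f_i,z^{rn}f_j)=0$ for all $r\ge0$, including $i=j$. For
example, let $n=3$ and $\lambda=(2|2)$ in Frobenius notation. There is no pair $i<j$, but
\[
\frac{\partial}{\partial t_3}\,\chi_{(2|2)}(t+c;t+\iota c)=s_2(c-\iota c)=2c_2 .
\]
So this function is $3$-reduced only if $c_2=0$. That is equation \eqref{constraint} for
the box of hook length $2$ in the first row.
\end{itemize}

Finally, Corollary \ref{CKK} shows that the polynomial tau-functions of the $3$-reduction
give precisely the rational solutions of \eqref{KK} that vanish at $x=\infty$. The only
other rational solutions are the non-zero constants and series (3).

\end{document}
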